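\documentclass[aps,preprint,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\gev}{\ensuremath{\,\mathrm{GeV}}}
\newcommand{\mev}{\ensuremath{\,\mathrm{MeV}}}
\newcommand{\cms}{\ensuremath{\,\mathrm{cm^3\,s^{-1}}}}
\newcommand{\sv}{\ensuremath{\langle\sigma v\rangle}}
\newcommand{\leff}{\ensuremath{\lambda_S^{\rm eff}}}
\newcommand{\mc}{\ensuremath{m_{H^\pm}}}

\begin{document}
\title{An irreducible annihilation signal and a narrower co-annihilation window
in the compressed Inert two Higgs Doublet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive analytic bounds on light scalar dark matter (DM) $S$ in the Inert two
Higgs Doublet Model with a compressed spectrum. We first obtain the complete
one-loop dependence on the inert self-coupling $\lambda_2$ of both DM-nucleon
scattering and $SS\to WW^*$. Eliminating the Higgs portal coupling between the
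two removes the $\lambda_2$-dependent scale ambiguity of existing one-loop
calculations. We then prove that the present-day annihilation cross section has
a floor which no value of the portal coupling can remove. For the masses
$64$--$72\gev$ left open by the LHC and any $\lambda_2$ allowed by unitarity,
$\sv_0\gtrsim 9\times10^{-28}\cms$, rising to $4\times10^{-27}\cms$ at $72\gev$.
This also holds where the direct detection signal vanishes. Finally, a
variational bound on the Boltzmann equation raises the lower edge of the neutral
mass splitting from $7.4\gev$ to $7.8$, $7.7$ and $7.6\gev$ for
$\lambda_2\simeq0$, $\lambda_2\le2$ and $\lambda_2\le4\pi/3$, with an uncertainty
of about $0.1\gev$. The window below the LEP limit narrows but does not close.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A thermal relic can be hard to detect if the reaction that fixed its abundance no
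longer takes place. Co-annihilation is the standard example~\cite{Griest}. A
slightly heavier partner helps to deplete the dark matter (DM) in the early
universe and then decays. The abundance then says little about the couplings
probed by direct detection (DD) or indirect detection, and it is natural to ask
whether any signal is guaranteed.

The Inert two Higgs Doublet Model (i2HDM)~\cite{DM78,Barbieri} contains such a
scenario. Its $\mathbb Z_2$-odd states are the DM particle $S$, a neutral partner
$A$ and a charged partner $H^\pm$, with splittings $\Delta^0=m_A-m_S$ and
$\Delta^\pm=\mc-m_S$. Lu, Tran and Tsai~\cite{LTT} scanned the compressed spectra
and found a viable region at $60\lesssim m_S/\gev\lesssim72$. Co-annihilation
dominates for $m_S\lesssim66\gev$ and $7.4\lesssim\Delta^0/\gev\lesssim8.7$.
In the heavier part of that range the process $SS\to WW^*$~\cite{LHY1} is
suppressed by interference with Higgs exchange~\cite{LHY2}. Using the loop
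calculation of Abe and Sato~\cite{AS}, they showed that the inert self-coupling
$\lambda_2$ can lift the DD cross section to an observable level. This does not
guarantee a signal, because the tree and loop amplitudes can cancel.

Since then LZ has strengthened the DD limit~\cite{LZ}, and a recast of an ATLAS
soft-lepton search has removed most of the region below $64\gev$~\cite{LRR}.
Banerjee, Boudjema, Chakrabarty and Sun~\cite{B2,B3} computed the one-loop relic
density numerically at benchmark points. They found that $\lambda_2$ also changes
$SS\to WW^*$ through rescattering, an effect absent from Ref.~\cite{LTT}. For
$m_S>m_h/2$ their result depends strongly on the renormalization scale. At one
benchmark the variation is $44\%$ for $\lambda_2=0$ and about $200\%$ for
$\lambda_2=2$~\cite{B3}. The surviving part of the compressed region lies in this
mass range.

In this paper we obtain three results.
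\begin{itemize}
\item We express the annihilation amplitude through the DD amplitude. All one-loop
terms proportional to $\lambda_2$ are included, and they are scale independent.
\item We prove a lower bound on the present-day annihilation cross section that
holds for every value of the portal coupling. Ref.~\cite{LHY2} noted that
cancelling the gauge boson channels does not by itself make the total rate small.
To our knowledge no bound of this kind has been derived.
\item We prove an upper bound on the relic abundance and combine it with the floor
to narrow the window of Ref.~\cite{LTT}.
\end{itemize}
All our numbers are direct evaluations of the displayed formulas. No scan or
simulation is used.

Sec.~\ref{sec:model} introduces the model and derives the amplitudes.
Sec.~\ref{sec:constraints} lists the external inputs. The bounds are proved and
evaluated in Sec.~\ref{sec:results}, and Sec.~\ref{sec:summary} is a summary.
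Integrals are collected in two appendices.

\section{Inert two Higgs Doublet Model}
\label{sec:model}

\subsection{Parameterization of the scalar potential}

We use the conventions of Ref.~\cite{LTT}:
\begin{align}
V={}&\mu_1^2|H_1|^2+\mu_2^2|H_2|^2+\lambda_1|H_1|^4+\lambda_2|H_2|^4
+\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1^\dagger H_2|^2\nonumber\\
&+\frac{\lambda_5}{2}\left[(H_1^\dagger H_2)^2+{\rm h.c.}\right],
\end{align}
with $H_2^T=(H^+,(S+iA)/\sqrt2)$. The cubic terms containing $h$ are
$V\supset vh\,(\lambda_SS^2+\lambda_AA^2+\lambda_3H^+H^-)$, where
\begin{equation}
\lambda_S=\frac{\lambda_3+\lambda_4+\lambda_5}{2},\qquad
\lambda_A=\lambda_S+\frac{m_A^2-m_S^2}{v^2},\qquad
\lambda_3=2\lambda_S+\frac{2(\mc^2-m_S^2)}{v^2}.
\label{eq:couplings}
\end{equation}
The inputs are $\{m_S,\Delta^0,\Delta^\pm,\lambda_2,\lambda_S\}$. We take
$v=246.22$, $m_h=125.2$, $m_W=80.38$, $\Gamma_W=2.085$, $m_Z=91.188$ and
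$\Gamma_Z=2.4955$, all in GeV.

Our annihilation amplitudes contain the tree level and every one-loop term
proportional to $\lambda_2$. The inequalities of Sec.~\ref{sec:floor} refer to
this order, with one $W$ boson on shell. The other one-loop terms are kept only in
the relation between $\lambda_S$ and DD, where they compete with the tree level.
Their effect on $SS\to WW^*$ is about $+10\%$ when the tree level is normalized
with $\alpha(0)$~\cite{B2}. Our normalization with $G_F$ and $\Gamma_W$ already
contains a shift of that size.

\subsection{The $hSS$ vertex beyond the tree level}
\label{sec:vertex}

Write the vertex at Higgs virtuality $s$ as $V\supset\Lambda(s)\,vhS^2$. The part
of $\lambda_2|H_2|^4$ with two external $S$ fields is
\begin{equation}
V\supset\frac{\lambda_2}{2}\,S_{\rm ext}^2\left(3S^2+A^2+2H^+H^-\right).
\label{eq:rescatter}
\end{equation}
A mass shift $\delta m^2$ carrying virtuality $s$ changes $\langle S^2\rangle$,
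$\langle A^2\rangle$ or $\langle H^+H^-\rangle$ by $-\delta m^2B_0(s,m)/16\pi^2$.
In the $\overline{\rm MS}$ scheme $B_0=\ln(\mu^2/m^2)+b(s,m)$, with
\begin{equation}
b(s,m)=-\int_0^1\!d\alpha\,\ln\!\left[1-\alpha(1-\alpha)\frac{s}{m^2}\right]
=2-2\sqrt{\tau-1}\,\arctan\frac{1}{\sqrt{\tau-1}} ,
\end{equation}
where the last form holds for $\tau=4m^2/s\ge1$. The Higgs field shifts the three
squared masses by $2\lambda_Svh$, $2\lambda_Avh$ and $\lambda_3vh$. Inserting the
responses in Eq.~\eqref{eq:rescatter} gives the $\lambda_2$ term of the vertex,
\begin{equation}
\Lambda(s)\supset-\frac{\lambda_2}{16\pi^2}
\left[3\lambda_SB_0(s,m_S)+\lambda_AB_0(s,m_A)+\lambda_3B_0(s,\mc)\right].
\label{eq:vertex}
\end{equation}
The only other diagrams of this order are momentum-independent self-energies,
which are absorbed in the physical masses.

The coupling $\leff$ measured in DD is $\Lambda(0)$ plus box and gluon terms that
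do not contain $\lambda_2$~\cite{AS}. As in Ref.~\cite{LTT}, define $\lambda_S$ at
the Higgs pole and write $\leff=\lambda_S+\delta\lambda$. Let $\delta\lambda_0$ be
the value of $\delta\lambda$ at $\lambda_2=0$. Subtracting Eq.~\eqref{eq:vertex}
at two values of $s$ and using Eq.~\eqref{eq:couplings}, we find at this order
\begin{align}
\delta\lambda&=\delta\lambda_0+\lambda_2\left[\kappa(m_h^2)
+\lambda_S\,{\rm Re}\,\eta(m_h^2)\right],\label{eq:dl}\\
\Lambda(s)&=(\leff-\delta\lambda_0)\left[1-\lambda_2\eta(s)\right]
-\lambda_2\kappa(s),\label{eq:Lambda}
\end{align}
where
\begin{align}
\kappa(s)&=\frac{(m_A^2-m_S^2)\,b(s,m_A)+2(\mc^2-m_S^2)\,b(s,\mc)}{16\pi^2v^2},
\label{eq:kappa}\\
\eta(s)&=\frac{3b(s,m_S)+b(s,m_A)+2b(s,\mc)}{16\pi^2}.
\end{align}
The scale $\mu$ has dropped out of Eq.~\eqref{eq:Lambda}.

For $0<s\le4m_S^2$ these functions are bounded for any spectrum. We have
\begin{equation}
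(m^2-m_S^2)\,b(s,m)=\int_0^1d\alpha\int_0^{\alpha(1-\alpha)s}dt\,
\frac{m^2-m_S^2}{m^2-t}.
\end{equation}
Since $t\le m_S^2\le m^2$, the integrand lies between 0 and 1 and increases with
$m$. Hence $\kappa$ increases with both splittings. Using also $0\le b\le2$,
\begin{equation}
0\le\kappa(s)\le\frac{s}{32\pi^2v^2},\qquad 0\le\eta(s)\le\frac{3}{4\pi^2}.
\label{eq:kbound}
\end{equation}

Eq.~\eqref{eq:vertex} also identifies the scale at which the $\overline{\rm MS}$
coupling absorbs the whole $\lambda_2$ dependence of $\leff$. For small
$\lambda_S$ it is
\begin{equation}
\ln\mu_*=\frac{\lambda_A\ln m_A+\lambda_3\ln\mc}{\lambda_A+\lambda_3}.
\end{equation}
For heavy degenerate partners this agrees with the choice $\mu=\max(2m_S,m_A)$
conjectured in Ref.~\cite{B3}. For compressed spectra $\mu_*$ lies between $m_A$
and $\mc$, well below $2m_S$.

\subsection{The amplitude for $SS\to WW^*$}
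\label{sec:amp}

Consider $SS\to W^+(k_1)W^-(k_2)$ at threshold, so that $s=4m_S^2$ and each $S$
has momentum $p=(k_1+k_2)/2$. Write $k_i^2=q_i^2$. Terms proportional to $k_1^\mu$
or $k_2^\nu$ vanish against polarization vectors and massless fermion currents.

At tree level there are three contributions, which we give in units of $g^2/2$.
The contact vertex gives $g^{\mu\nu}$. Higgs exchange gives $x\,g^{\mu\nu}$, with
\begin{equation}
x=\frac{2v^2\Lambda(s)}{s-m_h^2+im_h\Gamma_h}.
\label{eq:x}
\end{equation}
Each of the two $H^\pm$ exchanges gives $2p^\mu p^\nu/(t-\mc^2)$, with
$t=m_S^2-k_1\cdot k_2$.

At one loop, a $\lambda_2$ vertex with only one external $S$ leg gives either a
mass shift or a correction to the $SH^\pm W^\mp$ vertex. The latter is a bubble
that depends only on the $W$ momentum. It is therefore proportional to that
momentum and drops out. A $\lambda_2$ vertex with no external leg gives a mass
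shift. Only Eq.~\eqref{eq:rescatter} remains. Its loop emits either a Higgs boson,
which is already included in $\Lambda(s)$, or the two $W$ bosons. The second case
is computed in Appendix~\ref{app:loop}. The full amplitude is
\begin{equation}
\mathcal M^{\mu\nu}=\frac{g^2}{2}\left(a_1g^{\mu\nu}-a_2k_2^\mu k_1^\nu\right),
\label{eq:amp}
\end{equation}
\begin{equation}
a_1=1+x-\lambda_2\mathcal G,\qquad
a_2=\frac{1}{\mc^2-m_S^2+k_1\cdot k_2}-\lambda_2\mathcal K .
\label{eq:a12}
\end{equation}
Here $\mathcal G=(3G_{SH}+G_{AH}+G_{HS}+G_{HA})/16\pi^2$, and $\mathcal K$ is the
same combination of the $K_{XY}$, with
\begin{align}
G_{XY}&=b(s,m_X)+\left\langle\ln\frac{D_{XY}}{m_X^2}\right\rangle,\qquad
K_{XY}=\left\langle\frac{2\alpha_1\alpha_2}{D_{XY}}\right\rangle,\label{eq:GK}\\
D_{XY}&=(\alpha_1+\alpha_2)m_X^2+\alpha_3m_Y^2-\alpha_1\alpha_2s
-\alpha_3(\alpha_1q_1^2+\alpha_2q_2^2).
\end{align}
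The brackets denote the uniform average over $\alpha_i\ge0$ with
$\sum_i\alpha_i=1$. Appendix~\ref{app:loop} compares Eqs.~\eqref{eq:vertex},
\eqref{eq:kappa} and \eqref{eq:GK} with published numerical results.

\section{Constraints}
\label{sec:constraints}

\subsection{Theoretical and collider constraints}

Stability and tree-level unitarity require $0<\lambda_2\le4\pi/3$. We also quote
results for $\lambda_2\le2$, the range of Refs.~\cite{B2,B3}, where perturbation
theory is more reliable. By the \emph{compressed domain} we mean
\begin{equation}
60\le m_S/\gev\le72,\qquad 7\le\Delta^0/\gev\le8.8,\qquad
19\le\Delta^\pm/\gev\le30 .
\label{eq:domain}
\end{equation}
This box contains the allowed ranges reported in Ref.~\cite{LTT}.

The LEP-II recast of Ref.~\cite{LGE} excludes approximately the region
$m_S<80\gev$, $m_A<100\gev$, $\Delta^0>8\gev$. Ref.~\cite{LTT} reads the edge from
the published contour as $8.7$--$8.8\gev$. Eq.~\eqref{eq:domain} uses this weaker
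value, and we say so whenever we use $8\gev$ instead. Ref.~\cite{LRR} finds that
points with $\Delta^0>5\gev$ and $m_S<64\gev$ are generally excluded by soft
leptons at the LHC. That boundary is not sharp, so we keep the lower masses in our
tables.

\subsection{Relic density}

We assume a standard thermal history and that $S$ is all of the DM. Planck gives
$\Omega h^2=0.1200\pm0.0012$~\cite{Planck}, so we require $\Omega h^2\ge0.1176$.

\subsection{DM direct detection}
\label{sec:DD}

The spin-independent cross section is
\begin{equation}
\sigma^{\rm SI}=\frac{f_N^2\mu_N^2m_N^2}{\pi m_h^4m_S^2}\,(\leff)^2 ,
\end{equation}
where $\mu_N$ is the reduced mass and $f_N=0.287$~\cite{AS}. It vanishes along
$\lambda_S=-\delta\lambda$. The LZ limit is $2.2\times10^{-48}\,{\rm cm}^2$ at
$40\gev$~\cite{LZ}. We allow $4\times10^{-48}\,{\rm cm}^2$, which is that value
scaled in proportion to the mass up to $72\gev$. This gives
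$|\leff|\lesssim8\times10^{-4}$.

We need only the sign of $\delta\lambda_0$, and we take it from the literature.
The correction $\delta\lambda$ passes through zero at $\lambda_2\simeq1.4$ in the
compressed region~\cite{LTT}, and at $\lambda_2\simeq1.45$ for the benchmark of
Ref.~\cite{AS}. Since $\kappa>0$, this means $\delta\lambda_0<0$.
Eq.~\eqref{eq:kbound} gives $0<1-\lambda_2\eta\le1$. For $m_S\ge64\gev$,
Eqs.~\eqref{eq:Lambda} and \eqref{eq:x} then imply
\begin{equation}
{\rm Re}\,x\ge-X,\qquad
X=\frac{2v^2\left[8\times10^{-4}+\lambda_2\,\kappa(4m_S^2)\right]}{4m_S^2-m_h^2}.
\label{eq:X}
\end{equation}
For $m_S<64\gev$ we do not use DD, and we set $X=\infty$.

\subsection{DM indirect detection}

Gamma-ray observations of dwarf spheroidal galaxies limit the present-day cross
section $\sv_0$ at the level of $10^{-26}\cms$ in this mass range~\cite{Fermi}. We
use this value only for comparison.

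\section{Results and discussions}
\label{sec:results}

\subsection{A floor on the annihilation cross section}
\label{sec:floor}

Consider a Standard Model Higgs boson of mass $2m_S$. Let $\Gamma_T$ and
$\Gamma_L$ be its widths into transverse and longitudinal $WW^*$, and let
$\Gamma_f$ be its width into fermions and gluons. We use
$\Gamma_f=3.0\mev\times(2m_S/125\gev)$, slightly below the tabulated
values~\cite{YR3}. With $q_1=m_W$ and $\zeta=k_1\cdot k_2/(q_1q_2)\ge1$,
\begin{equation}
\Gamma_T=2\int d\Pi,\qquad \Gamma_L=\int d\Pi\,\zeta^2,\qquad
d\Pi=\frac{\Gamma_Wm_W^3}{\pi^2v^2s}\,
\frac{|\mathbf k|\,q_2^2\,dq_2^2}{(m_W^2-q_2^2)^2}.
\label{eq:measure}
\end{equation}
Here $\mathbf k$ is the $W$ momentum in the centre-of-mass frame and
$0\le q_2\le\sqrt s-m_W$. Closed forms are given in Appendix~\ref{app:int}.

Let $\mathcal G_{\max}$ be an upper bound on $\mathcal G$ over the phase space.
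Define
\begin{equation}
a_0=1-\lambda_2\mathcal G_{\max},\qquad
\xi_0=\frac{s-m_W^2}{s-m_W^2+2(\mc^2-m_S^2)},\qquad
\xi=\xi_0\left(1-\frac{\Gamma_T}{2\Gamma_L}\right),
\end{equation}
and write $(y)_+=\max(y,0)$.

\medskip\noindent
\textbf{Annihilation floor.} \emph{Let $m_W/2<m_S<m_W<\mc$ and $a_0>0$. If
${\rm Re}\,x\ge-X$, then}
\begin{equation}
\sv_0\ge\sigma_{\min}\equiv\frac{1}{v^2m_S}\min_{t\ge-X}
\left[\Gamma_T(a_0+t)_+^2+\Gamma_L(a_0+t-\xi)_+^2+\Gamma_ft^2\right].
\label{eq:floor}
\end{equation}
\emph{In particular, for every $\lambda_S$ and with no input from DD,}
\begin{equation}
\sv_0\ge a_0^2\,\sigma_{\rm u},\qquad
\sigma_{\rm u}=\frac{1}{v^2m_S}\,\frac{\Gamma_T\Gamma_f}{\Gamma_T+\Gamma_f}.
\label{eq:universal}
\end{equation}

\noindent\emph{Proof.}
The Higgs-mediated amplitude into fermions or gluons is $x/v$ times the
corresponding Higgs decay amplitude. The term $g^2g^{\mu\nu}/2$ in
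Eq.~\eqref{eq:amp} is $1/v$ times the $hWW$ vertex. In that unit each of the two
transverse amplitudes has modulus $|a_1|$. For longitudinal polarizations
$\epsilon_1\cdot\epsilon_2=\zeta$ and
$(k_2\cdot\epsilon_1)(k_1\cdot\epsilon_2)=q_1q_2(\zeta^2-1)$, so the amplitude is
$a_L=a_1\zeta-a_2q_1q_2(\zeta^2-1)$. Dropping all other final states, such as
$ZZ^*$, we have
\begin{equation}
v^2m_S\,\sv_0\ge\Gamma_f|x|^2+\int d\Pi\left(2|a_1|^2+|a_L|^2\right).
\label{eq:sum}
\end{equation}

Put $t={\rm Re}\,x$. Then $|x|^2\ge t^2$ and ${\rm Re}\,a_1\ge a_0+t$. This gives
the terms with $\Gamma_f$ and $\Gamma_T$ in Eq.~\eqref{eq:floor}.

For the longitudinal term, use $\sum_i\alpha_i=1$ to write
\begin{equation}
D_{XY}=\left[(\alpha_1+\alpha_2)^2m_X^2-\alpha_1\alpha_2s\right]+\alpha_3^2m_Y^2
+\alpha_3\sum_{i=1,2}\alpha_i\left(m_X^2+m_Y^2-q_i^2\right).
\end{equation}
Every term is non-negative, because $s\le4m_X^2$, $q_i\le m_W$, and one of the two
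particles is $H^\pm$. Thus $\mathcal G$ is real and $\mathcal K>0$. Since
$k_1\cdot k_2\le(s-m_W^2)/2$, Eq.~\eqref{eq:a12} gives $a_2\,k_1\cdot k_2\le\xi_0$.
It follows that
\begin{equation}
\zeta\,{\rm Re}\,a_L\ge(a_0+t)\zeta^2-\xi_0(\zeta^2-1),\qquad
\int d\Pi\,\zeta\,{\rm Re}\,a_L\ge\Gamma_L(a_0+t-\xi).
\end{equation}
The Cauchy--Schwarz inequality then gives
$\int d\Pi\,|a_L|^2\ge\Gamma_L(a_0+t-\xi)_+^2$, which proves
Eq.~\eqref{eq:floor}. If we drop the longitudinal term and allow all real $t$, the
minimum is at $t=-a_0\Gamma_T/(\Gamma_T+\Gamma_f)$. This gives
Eq.~\eqref{eq:universal}. \hfill$\square$

\medskip
The floor exists because the gauge channels vanish near $x=-1$ while the fermion
channels vanish at $x=0$. At tree level $a_0=1$, so Eq.~\eqref{eq:universal}
depends on $m_S$ alone and also covers spectra that are not compressed.

It remains to bound $\mathcal G$. We have $\langle\alpha_i\rangle=1/3$ and
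$\langle\alpha_i\alpha_j\rangle=1/12$ for $i\ne j$. Concavity of the logarithm
gives
\begin{equation}
G_{XY}\le b(4m_S^2,m_X)+\ln\frac{2\rho_X+\rho_Y-1-\omega}{3\rho_X},\qquad
\rho_X=\frac{m_X^2}{m_S^2},\quad\omega=\frac{m_W^2}{4m_S^2}.
\label{eq:jensen}
\end{equation}
In the compressed domain $1.203\le\rho_A\le1.315$, $1.597\le\rho_H\le2.25$,
$\omega\ge0.311$ and $\rho_H-\omega\le1.802$. The function $b$ decreases with
$m_X$. Hence $G_{SH}\le1.94$, $G_{AH}\le0.85$, $G_{HS}\le0.12$ and
$G_{HA}\le0.19$, and we may take
\begin{equation}
\mathcal G_{\max}=0.045 .
\end{equation}
So $a_0>0.81$ for every $\lambda_2$ allowed by unitarity.

\subsection{An upper bound on the relic density}
\label{sec:relic}

Let $Y$ be the total number of inert particles per unit entropy. Its Boltzmann
equation~\cite{Griest,EG} can be written as
\begin{equation}
\frac{dY}{du}=Y^2-Y_{\rm eq}^2,\qquad
u(T)=\sqrt{\frac{\pi}{45}}\,M_{\rm Pl}\int_0^TdT'\,g_*^{1/2}\,\sv_{\rm eff}.
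\label{eq:boltz}
\end{equation}
The present value is $Y_0=Y(u=0)$, and
$\Omega h^2=2.744\times10^8\,(m_S/\gev)\,Y_0$. Refs.~\cite{BS,MPU} solve this
Riccati equation asymptotically. To exclude parameters we need an inequality
instead.

\medskip\noindent
\textbf{Relic bound.} \emph{Suppose that $Y_{\rm eq}(u)\le Y_*(u/u_*)^k$ for all
$u$, with $k>0$. Then}
\begin{equation}
Y_0\le\frac{(\nu u_*Y_*)^{2\nu}}{u_*}\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)},
\qquad \nu=\frac{1}{2k+2}.
\label{eq:relicbound}
\end{equation}

\noindent\emph{Proof.}
We use Legendre's completion of the square from the calculus of variations. For
any function $\psi(u)$, Eq.~\eqref{eq:boltz} implies
\begin{equation}
\psi'^2+Y_{\rm eq}^2\psi^2+(Y\psi^2)'=(\psi'+Y\psi)^2\ge0 .
\end{equation}
If $\psi(0)=1$ and $Y\psi^2\to0$ at large $u$, integration gives
\begin{equation}
Y_0\le\int_0^\infty du\left(\psi'^2+Y_{\rm eq}^2\psi^2\right).
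\label{eq:var}
\end{equation}
Replace $Y_{\rm eq}$ by its upper bound $cu^k$, where $c=Y_*u_*^{-k}$. Choose
$\psi\propto\sqrt u\,K_\nu(2\nu cu^{k+1})$, which solves $\psi''=c^2u^{2k}\psi$
and decays faster than any power. After integration by parts the right side of
Eq.~\eqref{eq:var} is $-\psi'(0)$. The small-argument expansion of $K_\nu$ gives
$-\psi'(0)=(\nu c)^{2\nu}\,\Gamma(1-\nu)/\Gamma(1+\nu)$, which is
Eq.~\eqref{eq:relicbound}. \hfill$\square$

\medskip
If $\ln Y_{\rm eq}$ is concave in $\ln u$, the tangent at any temperature $T_*$
satisfies the hypothesis. The bound then needs only $u$, $Y_{\rm eq}$ and their
slopes at $T_*$. We may also replace $\sv_{\rm eff}$ by a smaller function.
Because $Y\ge Y_{\rm eq}$ during freeze-out, this can only raise $Y_0$.

We apply the bound with $T_*=m_S/23$ and
\begin{equation}
\sv_{\rm eff}\to\frac{2r}{(1+r)^2}\,\sv_{SA}+\sigma_{\min},\qquad
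r=\frac{n_A^{\rm eq}}{n_S^{\rm eq}} .
\label{eq:seff}
\end{equation}
Appendix~\ref{app:int} gives the $Z$-mediated rate $\sv_{SA}$ and verifies the
concavity.

Unlike Eq.~\eqref{eq:relicbound} itself, this application involves
approximations.
\begin{itemize}
\item We hold $g_*^{1/2}=8.95$ and the entropy degrees of freedom $h_*=79$ fixed.
These are typical values at $T=2$--$3\gev$.
\item We omit $H^\pm$, whose population is below $1\%$, and $AA$ annihilation.
Both open further channels and lower the abundance.
\item We use the threshold value $\sigma_{\min}$ at all temperatures. This neglects
velocity terms in the amplitudes and the dilution of $SS$ pairs by $A$, which
lower that contribution by a few percent each. It also neglects $ZZ^*$ and the
growth of $\Gamma_T$ and $\Gamma_L$ by $10\%$ per GeV of $\sqrt s$, which raise it
by more.\footnote{The bound \eqref{eq:X} does not weaken above threshold. On
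$4m_S^2\le s\le4m_A^2$ its numerator is convex and grows by less than $50\%$. Its
denominator is linear and grows by more than $80\%$.}
\end{itemize}
At the points that set the edge of the window, $\sigma_{\min}$ supplies about
$10\%$ of $u_*$, so the last item matters little.

As a check we take the benchmarks $m_S=58$ and $60\gev$ of Ref.~\cite{B2}, which
have $\Delta^0=8\gev$ and annihilation shares of $5\%$ and $9\%$. With these
shares Eq.~\eqref{eq:relicbound} gives $\Omega h^2\le0.111$ and $0.113$. The
one-loop numerical results are $0.108$ and $0.111$. We assign a $3\%$ uncertainty
to our values of $\Omega h^2$.

\subsection{Results}

\begin{table}[t]
\centering
\begin{tabular}{c|ccc|c|ccc}
\hline
$m_S$ & $\Gamma_T$ & $\Gamma_L$ & $10^4\kappa$ & $\sigma_{\rm u}$ &
\multicolumn{3}{c}{$\sigma_{\min}$}\\
(GeV) & (MeV) & (MeV) & & & $\lambda_2\to0$ & $\lambda_2\le2$ &
$\lambda_2\le4\pi/3$\\
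\hline
60 & 0.177 & 0.263 & --   & 0.53 & 0.73 & 0.58 & 0.43\\
62 & 0.285 & 0.423 & --   & 0.81 & 1.07 & 0.85 & 0.64\\
64 & 0.447 & 0.660 & 4.90 & 1.17 & 1.53 & 1.18 & 0.89\\
66 & 0.689 & 1.005 & 5.14 & 1.65 & 2.57 & 1.73 & 1.21\\
68 & 1.054 & 1.507 & 5.39 & 2.26 & 3.97 & 2.76 & 1.79\\
70 & 1.615 & 2.239 & 5.64 & 3.00 & 6.00 & 4.28 & 2.81\\
72 & 2.509 & 3.331 & 5.89 & 3.89 & 9.06 & 6.60 & 4.43\\
\hline
\end{tabular}
\caption{Lower bounds on $\sv_0$ in units of $10^{-27}\cms$. The column
$\sigma_{\rm u}$ is the tree-level bound for arbitrary $\lambda_S$ and splittings.
The last three columns are Eq.~\eqref{eq:floor} in the compressed domain, with
$\mathcal G_{\max}=0.045$ and $\xi=0.44$. The value of $\kappa(4m_S^2)$ is its
maximum, reached at $\Delta^0=8.8\gev$ and $\Delta^\pm=30\gev$.}
\label{tab:floor}
\end{table}

Table~\ref{tab:floor} gives the floor. The parameter $\xi$ is largest at
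$\Delta^\pm=19\gev$, where it lies between $0.39$ and $0.44$, and we use the upper
value. In every entry both brackets in Eq.~\eqref{eq:floor} are positive at the
minimum, which is at
\begin{equation}
t=-\min\left\{X,\ \frac{\Gamma_Ta_0+\Gamma_L(a_0-\xi)}
{\Gamma_T+\Gamma_L+\Gamma_f}\right\}.
\end{equation}
For all couplings in the compressed domain we obtain
\begin{equation}
\sv_0\gtrsim
\begin{cases}
4\times10^{-28}\cms, & m_S\ge60\gev,\\
9\times10^{-28}\cms, & m_S\ge64\gev.
\end{cases}
\label{eq:main}
\end{equation}
These two values are unconstrained minima in $t$. They therefore depend neither on
LZ nor on the sign of $\delta\lambda_0$. They hold in particular on the line
$\lambda_S=-\delta\lambda$, where the DD signal vanishes. The role of LZ is to
raise the floor at larger masses.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc|cccc}
\hline
$m_S$ & $10^8\sv_{SA}$ & $r$ & $10^9I_{SA}$ &
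\multicolumn{4}{c}{upper bound on $\Omega h^2$}\\
(GeV) & (GeV$^{-2}$) & & (GeV$^{-1}$) & $SA$ only & $\lambda_2\to0$ &
$\lambda_2\le2$ & $\lambda_2\le4\pi/3$\\
\hline
60 & 8.07 & 0.0557 & 4.04 & 0.122 & 0.118 & 0.119 & 0.120\\
62 & 6.88 & 0.0611 & 3.96 & 0.129 & 0.122 & 0.123 & 0.125\\
64 & 5.96 & 0.0667 & 3.91 & 0.134 & 0.124 & 0.127 & 0.128\\
66 & 5.22 & 0.0725 & 3.87 & 0.139 & 0.123 & 0.128 & 0.131\\
68 & 4.62 & 0.0783 & 3.86 & 0.144 & 0.118 & 0.125 & 0.131\\
70 & 4.12 & 0.0842 & 3.85 & 0.149 & 0.111 & 0.120 & 0.128\\
72 & 3.71 & 0.0902 & 3.84 & 0.153 & 0.100 & 0.110 & 0.122\\
\hline
\end{tabular}
\caption{Eq.~\eqref{eq:relicbound} at $\Delta^0=8\gev$. The intermediate
quantities are evaluated at $T_*=m_S/23$, and $I_{SA}$ is defined in
Eq.~\eqref{eq:ISA}.}
\label{tab:relic}
\end{table}

Table~\ref{tab:relic} gives the relic bound at $\Delta^0=8\gev$. It falls quickly
at smaller splittings. For $\lambda_2\le4\pi/3$ the same formulas give
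$\Omega h^2\le0.117$ at $(m_S,\Delta^0)=(68,7.6)\gev$ and $\Omega h^2\le0.109$ at
$(66,7.4)\gev$. The second point is the corner of the co-annihilation region of
Ref.~\cite{LTT}, and it is under-abundant for every $\lambda_S$. These values
correspond to $d\ln\Omega/d\Delta^0\simeq0.3\gev^{-1}$. Applying this slope to the
largest entry of each column, we find
\begin{equation}
\Delta^0\gtrsim
\begin{cases}
7.8\gev, & \lambda_2\to0,\\
7.7\gev, & \lambda_2\le2,\\
7.6\gev, & \lambda_2\le4\pi/3.
\end{cases}
\label{eq:edge}
\end{equation}
The $3\%$ uncertainty corresponds to $0.1\gev$. The wider Planck interval used in
Ref.~\cite{LTT} would lower each edge by $0.1\gev$, so the gain at the unitarity
limit is marginal.

If the LEP edge is taken at $8\gev$, the open interval in $\Delta^0$ shrinks from
$0.6\gev$ to between $0.2$ and $0.4\gev$. Table~\ref{tab:relic} then also gives
$m_S\lesssim68\gev$ for small $\lambda_2$ and $m_S\lesssim70.5\gev$ for
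$\lambda_2\le2$, each uncertain by about $1\gev$. With that edge, the heaviest part
of the region survives only for a large inert self-coupling.

\section{Summary and future prospect}
\label{sec:summary}

Ref.~\cite{LTT} showed that loops can make the compressed i2HDM visible in DD for
suitable couplings. We have shown that the same region has an annihilation signal
for all couplings. At tree level the floor, Eq.~\eqref{eq:universal}, is fixed by
$m_S$ and two Standard Model widths. Rescattering through $\lambda_2$ lowers this
bound by at most $35\%$. Eqs.~\eqref{eq:Lambda} and \eqref{eq:a12} relate the
annihilation amplitude to the DD amplitude with no scale ambiguity in the
$\lambda_2$ terms, and this lets LZ raise the floor further. Together with the
variational bound, the floor gives the narrower window of Eq.~\eqref{eq:edge}.

We have not excluded the scenario. The shift of the edge is modest, and the floor
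at $64\gev$ is about an order of magnitude below the dwarf galaxy limits. We have
also not computed two-loop terms, so the entries for $\lambda_2$ near $4\pi/3$ are
the least secure.

The bounds give two definite targets. A sensitivity of $9\times10^{-28}\cms$ to
mixed $WW^*$ and $b\bar b$ final states would test the whole region above $64\gev$,
including its DD blind spot. A soft-lepton search would do the same by covering
$64\lesssim m_S/\gev\lesssim72$ and $7.5\lesssim\Delta^0/\gev\lesssim8.8$.

\appendix

\section{The rescattering loop and cross-checks}
\label{app:loop}

With $\phi=S_{\rm ext}^2/2$, Eq.~\eqref{eq:rescatter} amounts to the mass shifts
$\delta m_S^2=6\lambda_2\phi$ and $\delta m_A^2=\delta\mc^2=2\lambda_2\phi$. The
$W$ boson couples to the pairs $(S,H^\pm)$ and $(A,H^\pm)$ with strength $g/2$. The
contact interaction splits accordingly:
\begin{equation}
\mathcal L\supset\frac{g^2}{4}W^+_\mu W^{-\mu}
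\left[(S^2+H^+H^-)+(A^2+H^+H^-)\right].
\end{equation}
The tree term is $(g^2/2)\,\phi\,W^+_\mu W^{-\mu}$.

Insert $\delta m_X^2$ on one member $X$ of a pair whose other member is $Y$. The
bubble and the triangle give the following coefficient of $W^+_\mu W^-_\nu$:
\begin{equation}
-\frac{g^2}{4}\,\frac{\delta m_X^2}{16\pi^2}
\left[B_0(s,m_X)\,g^{\mu\nu}-T^{\mu\nu}\right],
\label{eq:bt}
\end{equation}
\begin{equation}
T^{\mu\nu}=\int\frac{d^d\ell}{i\pi^2}\,
\frac{(2\ell+k_1)^\mu(2\ell-k_2)^\nu}
{[(\ell+k_1)^2-m_X^2]\,[(\ell-k_2)^2-m_X^2]\,[\ell^2-m_Y^2]} .
\end{equation}
Introduce Feynman parameters and shift $\ell\to\ell-\alpha_1k_1+\alpha_2k_2$. After
dropping $k_1^\mu$ and $k_2^\nu$, the numerator becomes
$4\ell^2g^{\mu\nu}/d-4\alpha_1\alpha_2k_2^\mu k_1^\nu$. Therefore
\begin{equation}
T^{\mu\nu}=\left[\frac{1}{\bar\epsilon}
-\left\langle\ln\frac{D_{XY}}{\mu^2}\right\rangle\right]g^{\mu\nu}
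+\left\langle\frac{2\alpha_1\alpha_2}{D_{XY}}\right\rangle k_2^\mu k_1^\nu .
\end{equation}
The pole and the scale cancel against those of the unsubtracted $B_0$. The bracket
in Eq.~\eqref{eq:bt} is then $G_{XY}g^{\mu\nu}-K_{XY}k_2^\mu k_1^\nu$. Summing the
four insertions and dividing by the tree term gives Eq.~\eqref{eq:a12}.

The formulas pass four checks.
\begin{enumerate}
\item For $m_X=m_Y=m$ and $q_i=0$, gauge invariance requires $G=K\,k_1\cdot k_2$.
Both sides expand to $\sum_{n\ge1}2(n!)^2(s/m^2)^n/(2n+2)!$.

\item Eq.~\eqref{eq:vertex} implies that the $\lambda_2$ coefficient in
$32\pi^2\,d(2\lambda_S)/d\ln\mu^2$ is $4(3\lambda_3+2\lambda_4+\lambda_5)$. For the
benchmarks A, F and G of Ref.~\cite{B3} this is $6.08$, $2.70$ and $3.79$. The
published values are $6.082$, $2.704$ and $3.795$.

\item Benchmark G has $(m_S,m_A,\mc)=(72,158,158)\gev$, for which
$\mathcal G\simeq0.04$. The tree-level results of Ref.~\cite{B3} correspond to
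$\partial\ln\sigma/\partial a_1\simeq2.3$. Adding Eq.~\eqref{eq:vertex} at
$\mu=2m_S$, we estimate a change of $-8\%$ per unit $\lambda_2$. Their full
calculation gives about $-7\%$.

\item Ref.~\cite{AS} normalizes its coupling to $2\lambda_S$. For $m_A=\mc$ and
$(m_S,m_A)=(60,110)$ and $(55,200)\gev$, we find
$2\kappa(m_h^2)=1.33\times10^{-3}$ and $1.57\times10^{-3}$, using $m_h=125\gev$.
The $\lambda_2$ coefficient in their fitted Eq.~(4.1) is $1.34\times10^{-3}$ and
$1.59\times10^{-3}$.
\end{enumerate}

The last check also bears on Ref.~\cite{LTT}. As printed, its Appendix~A adds the
correction of Ref.~\cite{AS} to $\lambda_S$, although it is a correction to
$2\lambda_S$. The quoted values, $\delta\lambda\simeq-1.1\times10^{-3}$ at small
$\lambda_2$ and a zero at $\lambda_2\simeq1.4$, imply a slope of
$8\times10^{-4}$. Eq.~\eqref{eq:kappa} gives $4.5\times10^{-4}$ for
$(m_S,m_A,\mc)=(62,70,88)\gev$. This suggests that the loop-induced DD cross
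section there is too large by a factor of four. The position of the zero, which is
all we use, is unaffected.

\section{Phase-space and thermal integrals}
\label{app:int}

In Eq.~\eqref{eq:measure} put $t=m_W^2-q_2^2$, so that
$2\sqrt s\,|\mathbf k|=R=\sqrt{(t+s)^2-4sm_W^2}$. Let $\varepsilon=m_W/\sqrt s$ and
$\theta=\arccos[(3\varepsilon^2-1)/2\varepsilon^3]$. The dimensionless integrals
$J_n=s^{n-2}\int dt\,R/t^n$ over the phase space are
\begin{align}
J_0&=\tfrac12(1-\varepsilon^4)+2\varepsilon^2\ln\varepsilon,\nonumber\\
J_1&=1-\varepsilon^2-\ln\varepsilon-\theta\sqrt{4\varepsilon^2-1},\\
J_2&=1-\varepsilon^{-2}-\ln\varepsilon+\theta/\sqrt{4\varepsilon^2-1}.\nonumber
\end{align}
With $C=\Gamma_Wm_W^3/(\pi^2v^2\sqrt s)$,
\begin{equation}
\Gamma_T=C\,(\varepsilon^2J_2-J_1),\qquad
\Gamma_L=\frac{C}{8\varepsilon^2}
\left[(1-2\varepsilon^2)^2J_2+2(1-2\varepsilon^2)J_1+J_0\right].
\end{equation}
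Their sum is the $h\to WW^*$ width of Ref.~\cite{KM}.

For $SA\to Z^*\to f\bar f$ with massless fermions and centre-of-mass momentum $p$,
\begin{equation}
4E_SE_A\,\sigma v=2g_Z^2\,\frac{\Gamma_Z}{m_Z}\,\frac{s\,p^2}{(s-m_Z^2)^2},\qquad
g_Z^2=\frac{96\pi\,\Gamma(Z\to\nu_e\bar\nu_e)}{m_Z}=0.553 .
\end{equation}
Ref.~\cite{B2} introduced this form in terms of $Z$ widths and found that it
reproduces the one-loop cross section to $1\%$. Write $M=m_S+m_A$ and
$\sqrt s=M+E$. Expanding the Bessel functions in the thermal average~\cite{EG}
gives
\begin{equation}
\sv_{SA}\simeq\frac{3g_Z^2\Gamma_ZT}{2m_ZM\,N_SN_A}\left\langle
\left(1+\frac EM\right)^{1/2}\left(1+\frac{E}{2M}\right)^{3/2}
\left(1+\frac{3T}{8\sqrt s}\right)\frac{s}{(s-m_Z^2)^2}\right\rangle_{\!E}.
\end{equation}
Here $N_i=1+15T/(8m_i)+105T^2/(128m_i^2)$, and the average has weight
$E^{3/2}e^{-E/T}$. We evaluate the bracket at the mean, $E=5T/2$. It is convex in
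$E$, so this underestimates the rate, by about $1\%$. The population ratio is
$r=(m_A/m_S)^{3/2}(N_A/N_S)\,e^{-z}$, with $z=\Delta^0/T$.

Over the temperatures that dominate $u_*$, the rate is well approximated by
$\sv_{SA}\propto T^{3/4}$. Expanding in $r$, we get
\begin{equation}
I_{SA}\equiv\int_0^{T_*}\!dT\,\frac{2r\,\sv_{SA}}{(1+r)^2}\simeq
2T_*\sv_{SA}\sum_{j\ge1}(-1)^{j-1}j\,r^je^{jz}E_{11/4}(jz),
\label{eq:ISA}
\end{equation}
where $E_n$ is the exponential integral and the right side is evaluated at $T_*$.
With $I=I_{SA}+T_*\sigma_{\min}$ and $T_*=m_S/23$, the inputs of
Eq.~\eqref{eq:relicbound} are
\begin{equation}
u_*=2.89\times10^{19}\gev\times I,\quad
Y_*=2.25\times10^{-11}(1+r),\quad
k=\left(21.58+\frac{zr}{1+r}\right)\frac{I}{T_*\sv_{\rm eff}} .
\end{equation}
For example, $m_S=66\gev$, $\Delta^0=8\gev$ and $\lambda_2=2$ give
$I=4.30\times10^{-9}\gev^{-1}$, $u_*=1.24\times10^{11}$ and $k=4.85$. The result is
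$\Omega h^2\le0.128$.

Finally we verify concavity in the same approximation, neglecting the slow
variation of the $N_i$. Let $\beta=1/T$. Since $r\le1.23\,e^{-z}$, we have
$z^2r/(1+r)^2<0.67$. As a function of $\beta$, the co-annihilation integrand of $u$
is proportional to $\beta^{-11/4}r/(1+r)^2$. The second derivative of its logarithm
is
\begin{equation}
T^2\left[\frac{11}{4}-\frac{2z^2r}{(1+r)^2}\right]>0 .
\end{equation}
The annihilation integrand is proportional to $\beta^{-2}$ and is also log-convex.
Sums and tail integrals of log-convex functions are log-convex, so
$-d\ln u/d\beta$ decreases with $\beta$. For
$Y_{\rm eq}\propto\beta^{3/2}e^{-m_S\beta}(1+r)$ we have
\begin{equation}
\frac{d^2\ln Y_{\rm eq}}{d\beta^2}=T^2\left[-\frac32+\frac{z^2r}{(1+r)^2}\right]<0,
\end{equation}
so $-d\ln Y_{\rm eq}/d\beta$ increases with $\beta$. Both slopes are positive in the
non-relativistic regime. Their ratio $d\ln Y_{\rm eq}/d\ln u$ therefore decreases
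with $u$, as required.

\end{document}
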